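\documentclass[10pt,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.15em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\caplog}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[An Explicit Example for Gross's Star Theorem]
{An Explicit Example of Full Dimension in Gross's Star Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

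\begin{abstract}
Gross's star theorem of 1918 says that the directions in which an inverse
germ of a function meromorphic in the plane meets a singularity form a null
set. Answering a question of Nagasaka, Nadi showed in 2026 that, for each
$0<s<1$, this set can have positive logarithmic capacity and positive
$s$-dimensional Hausdorff measure, even for an entire function. We give a
short elementary proof. The function is defined by an explicit series, and
the rays are lifted by the intermediate value theorem. One function serves
for all $s$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $\D$ is the open unit disc and $\T$ is its boundary. Consider a
function $f$ meromorphic in $\C$ and a point $z_0$ that is neither a pole
nor a critical point. Near $w_0=f(z_0)$ there is a unique holomorphic
inverse $\phi$ of $f$ with $\phi(w_0)=z_0$. We call $e^{i\theta}\in\T$
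exceptional if the analytic continuation of $\phi$ along the ray
\[
 w=w_0+te^{i\theta},\qquad t\geq0,
\]
breaks down at a finite value of $t$, and we write $E(f,\phi)$ for the set
of exceptional points.

By the star theorem of Gross \cite{Gross1918}, $E(f,\phi)$ has Lebesgue
measure zero. An example of Volkovyskii \cite[Theorem~17]{Volkovyskii1950},
sketched in \cite[Section~3]{Eremenko2021}, shows that it can be
uncountable. Hayman asked whether, for entire $f$, it can have positive
Hausdorff measure in any given dimension less than one
\cite[Section~1, Remark~3]{Ohtsuka1954}, and in 1977 Nagasaka posed the
problem below. We take these two attributions from
\cite[Section~1]{Nadi2026}, which gives a fuller history.

\medskip
\noindent\textbf{Nagasaka's problem.}
Is the logarithmic capacity of $E(f,\phi)$ always zero?
\medskip

Nadi \cite[Theorem~1.1]{Nadi2026} settled both questions. He proved the
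following theorem, with $f$ and $K$ allowed to depend on $s$. We write
$\caplog$ for outer logarithmic capacity and $\mathcal H^s$ for Hausdorff
measure in dimension $s$.

\begin{theorem}\label{thm:main}
There are a transcendental entire function $f$ with $f(0)=0$ and
$f'(0)\ne0$, and a compact set $K\subset\R$, with the following properties.
\begin{enumerate}
\item The set $E=\{e^{i\theta}:\theta\in K\}$ satisfies $\caplog E>0$, and
$\mathcal H^s(E)>0$ for all $0<s<1$.
\item Let $\phi$ be the inverse germ of $f$ with $\phi(0)=0$. If
$\theta\in K$, then $\phi$ continues analytically along $[0,e^{i\theta})$
and tends to infinity at the end of this segment, so it has no analytic
continuation through $e^{i\theta}$.
\end{enumerate}
In particular, $E(f,\phi)$ has positive logarithmic capacity and Hausdorff
dimension one.
\end{theorem}

Nadi's proof starts with a starlike domain containing the segments. He
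studies its Riemann map by extremal length and prime ends, maps the domain
conformally so that the tips of the segments go to infinity, and applies
Arakelian's approximation theorem twice. We need none of these steps,
because we write $f$ down. Up to a constant factor, it is determined by
\begin{equation}\label{eq:log-derivative}
 \frac{zf'(z)}{f(z)}
 =\frac19\sum_{n\geq1}\Bigl(\frac9{10}\Bigr)^n
 \exp\bigl(-(z/\lambda_n)^{\lambda_n}\bigr),
 \qquad \lambda_n=10^{n(n+1)}.
\end{equation}

The idea is that the $n$th exponential in \eqref{eq:log-derivative} is close
to $1$ until $|z|$ nears $\lambda_n$, and then drops to $0$ in $\lambda_n$
narrow sectors. Along a nested sequence of these sectors the terms are
switched off one at a time. Thus $zf'/f$ keeps a positive real part, while
$f$ tends to a finite limit. Angular distances of order $1/\lambda_n$ shrink
only by a factor of about $(9/10)^n$ in the process, which is too little to
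affect dimension.

Series of rescaled integrals of $e^{-z^2}$ were used by Gross
\cite{Gross1918b} to produce uncountably many asymptotic values. Hinkkanen
and Miles \cite{HinkkanenMiles2022} follow his method, working along a
Cantor set of rays. Our series for $\log f$ is of the same general kind. It
is arranged so that the asymptotic curves start at one point and are mapped
onto radii. The inequality $\Re(zf'/f)>0$ is the classical condition for
starlikeness, which Nadi applies to an auxiliary conformal map.

\hyperref[sec:directions]{Section~\ref*{sec:directions}} defines $K$ and
estimates its size.
\hyperref[sec:function]{Section~\ref*{sec:function}} defines $f$ and
estimates its logarithm.
\hyperref[sec:proof]{Section~\ref*{sec:proof}} lifts the radii and completes
the proof.

\section{Construction of the set of directions}\label{sec:directions}

Put
\[
 q=\frac9{10},\qquad
 a_n=\frac{q^n}9\quad(n\geq1),\qquad
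 \lambda_n=10^{n(n+1)}\quad(n\geq0).
\]
For every $n\geq0$ we then have
\begin{equation}\label{eq:parameters}
 \sum_{k>n}a_k=q^n,
 \qquad
 \lambda_{n+1}=100^{n+1}\lambda_n.
\end{equation}

A digit sequence is a sequence $d=(d_k)_{k\geq1}$ of integers with
$0\leq d_k<100^{k-1}$. To each such sequence we attach the numbers
\begin{equation}\label{eq:angles}
 c_n=2\pi\sum_{k=1}^n\frac{d_k}{\lambda_k},
 \qquad
 c=\lim_{n\to\infty}c_n,
 \qquad
 \theta=\sum_{n\geq1}a_nc_n
 =2\pi\sum_{k\geq1}\frac{q^{k-1}d_k}{\lambda_k}.
\end{equation}
By \eqref{eq:parameters},
\begin{equation}\label{eq:tail}
 \lambda_nc_n\in2\pi\mathbb Z,
 \qquad
 0\leq c-c_n\leq2\pi\sum_{k>n}\frac{100^{k-1}}{\lambda_k}
 \leq\frac{2\pi}{99\lambda_n}<\frac1{2\lambda_n}
 \qquad(n\geq0).
\end{equation}
Let $K\subset[0,1/2]$ be the set of all the numbers $\theta$. It is a
continuous image of a product of finite sets, so it is compact. Its size is
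given by the standard mass distribution argument, used also in
\cite[Lemma~2.1]{Nadi2026}.

\begin{lemma}\label{lem:size}
For $E=\{e^{i\theta}:\theta\in K\}$ and $0<s<1$, we have
$\mathcal H^s(E)>0$ and $\caplog E>0$.
\end{lemma}

\begin{proof}
The numbers $\ell_n=q^n/\lambda_n$ decrease to zero. If two digit sequences
first differ in the $n$th place, then by \eqref{eq:angles} and
\eqref{eq:tail} their angles satisfy
\[
 |e^{i\theta}-e^{i\theta'}|\geq\frac12|\theta-\theta'|
 \geq\frac{q^{n-1}}2\Bigl(\frac{2\pi}{\lambda_n}-\frac1{2\lambda_n}\Bigr)
 \geq\ell_n.
\]

Choose the digits independently and uniformly, and let $\nu$ be the
distribution of $e^{i\theta}$. There are
$\prod_{k=1}^n100^{k-1}=\lambda_{n-1}$ choices for the first $n$ digits.
Hence $\nu(A)\leq1/\lambda_{n-1}$ for every Borel set $A$ with
$\diam A<\ell_n$. Both $\log\lambda_{n-1}$ and $\log(1/\ell_{n+1})$ are
asymptotic to $n^2\log10$, so there is a constant $C_s$ such that
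$1/\lambda_{n-1}\leq C_s\ell_{n+1}^s$ for all $n\geq1$. Taking $n$ with
$\ell_{n+1}\leq\diam A<\ell_n$, we get
\[
 \nu(A)\leq C_s(\diam A)^s.
\]
This also holds if $\diam A=0$ (let $n\to\infty$) or $\diam A\geq\ell_1$
(use $1\leq C_s\ell_2^s$).

Summing over a cover of $E$ gives $\mathcal H^s(E)\geq1/C_s$. Moreover, for
$\zeta\in E$,
\[
 \int\log\frac1{|\zeta-\xi|}\dd\nu(\xi)
 =\int_0^1\nu\{\xi:|\zeta-\xi|<r\}\frac{\mathrm dr}r
 \leq\frac{2^sC_s}s.
\]
So $\nu$ is a probability measure on $E$ with finite logarithmic energy, and
$\caplog E>0$.
\end{proof}

\section{The entire function and its logarithm}\label{sec:function}

Our building blocks are the entire functions
\[
 G(\zeta)=\int_1^\zeta\frac{e^{-t}-1}t\dd t-\int_1^\infty\frac{e^{-t}}t\dd t,
 \qquad
 g(v)=v+G(e^v).
\]
Directly from the definition,
\begin{equation}\label{eq:g}
 g'(v)=\exp(-e^v),
 \qquad
 g(v+2\pi i)=g(v)+2\pi i,
 \qquad
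 \lim_{x\to+\infty}g(x)=0.
\end{equation}

\begin{lemma}\label{lem:g}
The function $g$ has the following properties.
\begin{enumerate}
\item If $|\Im v|\leq1$, then $|g(v)|$ and $|g'(v)|$ are at most
$e^{-\Re v}$.
\item If $\Re v\leq0$, then $|g(v)-v|\leq5$ and $\Re g'(v)\geq1/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $x=\Re v$. As $\cos1>1/2$, we have $\Re e^v\geq e^x/2\geq x$, and so
$|g'(v)|\leq e^{-x}$. Together with \eqref{eq:g}, this shows that $g(v)\to0$
as $\Re v\to+\infty$ in the strip. Hence
$|g(v)|\leq\int_0^\infty|g'(v+t)|\dd t\leq e^{-x}$.

(ii) The Taylor series of $G'$ gives $|G'|\leq e-1<2$ on $\overline\D$, and
$|G(1)|=|g(0)|\leq1$ by (i). Thus $|G|\leq5$ on $\overline\D$. Also
$\Re e^{-\zeta}\geq e^{-1}\cos1>1/6$ for $\zeta\in\overline\D$. Now take
$\zeta=e^v$.
\end{proof}

Put $x_k=\log\lambda_k$ for $k\geq1$, and define
\begin{equation}\label{eq:f}
 f(z)=z\exp\Biggl(\sum_{k\geq1}a_k
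 \biggl(\frac{G\bigl((z/\lambda_k)^{\lambda_k}\bigr)}{\lambda_k}-x_k\biggr)
 \Biggr).
\end{equation}
The series converges locally uniformly in $\C$, because $G$ is bounded on
$\overline\D$ and $\sum a_kx_k<\infty$. So $f$ is entire, $f(0)=0$, and
$f'(0)\ne0$. Since $\sum a_k=1$, we have
\begin{equation}\label{eq:F}
 f(e^u)=e^{F(u)},
 \qquad\text{where}\quad
 F(u)=\sum_{k\geq1}\frac{a_k}{\lambda_k}\,g\bigl(\lambda_k(u-x_k)\bigr).
\end{equation}
This series also converges locally uniformly, and differentiating it gives
\eqref{eq:log-derivative}.

Now fix a digit sequence, with $c_n$, $c$ and $\theta$ as in
\eqref{eq:angles}. Let $I_0=(-\infty,x_1]$ and $I_n=[x_n,x_{n+1}]$ for
$n\geq1$, and set
\[
 R_n=\Bigl\{x+iy:x\in I_n,\ |y-c|\leq\frac1{2\lambda_n}\Bigr\}
 \qquad(n\geq0).
\]
These sets form a narrowing channel around the line $y=c$. On each of them
$F$ is nearly affine.

\begin{proposition}\label{prop:channel}
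If $n\geq0$ and $u\in R_n$, then $\Re F'(u)>0$ and
\begin{equation}\label{eq:affine}
 \Bigl|F(u)-i\theta-\sum_{k>n}a_k(u-x_k-ic)\Bigr|\leq\frac{q^n}{4\lambda_n}.
\end{equation}
\end{proposition}

\begin{proof}
Put $v_k=\lambda_k(u-x_k-ic_k)$. Since $\lambda_kc_k\in2\pi\mathbb Z$ and
$\theta=\sum a_kc_k$, equations \eqref{eq:g} and \eqref{eq:F} give
\begin{equation}\label{eq:shifted}
 F(u)-i\theta=\sum_{k\geq1}\frac{a_k}{\lambda_k}\,g(v_k),
 \qquad
 F'(u)=\sum_{k\geq1}a_kg'(v_k).
\end{equation}

Suppose first that $1\leq k\leq n$. By \eqref{eq:tail} and the definition of
$R_n$,
\[
 |\Im v_k|\leq\lambda_k\Bigl(\frac1{2\lambda_n}+\frac1{2\lambda_k}\Bigr)\leq1,
 \qquad
 \Re v_k\geq\lambda_k(x_n-x_k)\geq2\log\frac{\lambda_n}{\lambda_k}.
\]
By Lemma~\ref{lem:g}(i), both $|g(v_k)|$ and $|g'(v_k)|$ are at most
$(\lambda_k/\lambda_n)^2$. Each of the numbers $a_k\lambda_k$ is at least
$90$ times the preceding one, so
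$\sum_{k=1}^na_k\lambda_k\leq\frac{90}{89}a_n\lambda_n\leq q^n\lambda_n/8$.
Therefore
\begin{equation}\label{eq:early}
 \sum_{k=1}^n\frac{a_k}{\lambda_k}|g(v_k)|\leq\frac{q^n}{8\lambda_n},
 \qquad
 \sum_{k=1}^na_k|g'(v_k)|\leq\frac{q^n}8.
\end{equation}
For $n=0$ these sums are empty.

Suppose next that $k>n$. Then $\Re v_k\leq0$, so Lemma~\ref{lem:g}(ii) and
\eqref{eq:tail} give
\begin{equation}\label{eq:late}
 \Bigl|\frac{g(v_k)}{\lambda_k}-(u-x_k-ic)\Bigr|
 \leq\frac5{\lambda_k}+(c-c_k)\leq\frac6{\lambda_k}\leq\frac1{8\lambda_n},
 \qquad
 \Re g'(v_k)\geq\frac16.
\end{equation}
Insert \eqref{eq:early} and \eqref{eq:late} in \eqref{eq:shifted}. Since
$\sum_{k>n}a_k=q^n$, we obtain \eqref{eq:affine} and
$\Re F'(u)\geq q^n/6-q^n/8>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f$ from \eqref{eq:f} and $K$ from Section~\ref{sec:directions}. Part
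(i) is Lemma~\ref{lem:size}. For part (ii), let $\theta\in K$, and let $R_n$
be the sets belonging to its digit sequence.

We first find a curve on which $\Im F=\theta$. The imaginary part of
\eqref{eq:affine} gives
\[
 |\Im F(x+iy)-\theta-q^n(y-c)|\leq\frac{q^n}{4\lambda_n}
 \qquad(x+iy\in R_n).
\]
Thus $\Im F<\theta$ on the lower side of $R_n$ and $\Im F>\theta$ on the
upper side. In between, $\partial_y\Im F=\Re F'>0$. For each $x\in I_n$
there is therefore exactly one point $u(x)=x+iy(x)$ of $R_n$ with
$\Im F(u(x))=\theta$, and $y$ is smooth on $I_n$ by the implicit function
theorem. For $n\geq1$ the left side of $R_n$ is contained in the right side
of $R_{n-1}$, so the two definitions of $u(x_n)$ agree by uniqueness. Hence
$u$ is continuous on $\R$, and
\[
 F(u(x))=h(x)+i\theta
\]
for a continuous real function $h$.

On each $I_n$, differentiation gives $h'/F'(u)=1+iy'$. Thus
$h'\,\Re(1/F'(u))=1$, and so $h'>0$. The real part of \eqref{eq:affine}
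gives
\[
 \Bigl|h(x)-\sum_{k>n}a_k(x-x_k)\Bigr|\leq q^n\qquad(x\in I_n).
\]
For $n=0$ this shows that $h(x)=x+O(1)$ as $x\to-\infty$. For $n\geq1$ it
shows that $|h|\leq q^n+\sum_{k>n}a_kx_k$ on $I_n$, so $h(x)\to0$ as
$x\to+\infty$. Consequently $x\mapsto e^{h(x)}$ is an increasing
homeomorphism of $\R$ onto $(0,1)$.

Define $z_\theta\colon[0,1)\to\C$ by $z_\theta(0)=0$ and
$z_\theta(e^{h(x)})=e^{u(x)}$. As $|e^{u(x)}|=e^x$, this curve is continuous
on $[0,1)$, and by \eqref{eq:F},
\begin{equation}\label{eq:lift}
 f(z_\theta(t))=te^{i\theta}\quad(0\leq t<1),
 \qquad
 \lim_{t\to1^-}|z_\theta(t)|=+\infty.
\end{equation}
The curve contains no critical point of $f$, because $f'(0)\ne0$ and
$e^uf'(e^u)=F'(u)e^{F(u)}\ne0$ on every $R_n$. The local inverses of $f$ at
the points $z_\theta(t)$ therefore form the analytic continuation of $\phi$
along $[0,e^{i\theta})$.

By \eqref{eq:lift}, this continuation tends to infinity, so it does not
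extend holomorphically through $e^{i\theta}$. Nor can it have a pole there,
since $f$ would then be bounded near infinity, contrary to Liouville's
theorem. Finally, $f$ is nonconstant and bounded on a curve that tends to
infinity, so it is transcendental.
\end{proof}

\begin{remark}
Every point of $E$ is an asymptotic value of $f$. As Nadi notes for his
example \cite[Section~4]{Nadi2026}, this forces infinite lower order, by the
Denjoy--Carleman--Ahlfors theorem. Formula \eqref{eq:f} also gives an upper
bound for the growth. Since $|G(\zeta)|\leq5+e^{|\zeta|}$ and
$(r/\lambda)^\lambda\leq e^{r/e}$ for all $r,\lambda>0$, we have
\[
 \log\max_{|z|=r}|f(z)|\leq\exp\bigl(e^{r/e}\bigr)+\log r+5.
\]
\end{remark}

\end{document}
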